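\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\begin{document}
\begin{center}
{\bf EXACT WIGNER POSITIVITY AND DECOHERENCE\\ IN ANHARMONIC POTENTIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I prove that momentum diffusion, together with rare collisions whose momentum transfers have a power-law tail, makes the Wigner function of every state strictly positive after a finite time in anharmonic potentials, provided $\hbar$ is small. As $\hbar\to0$ this time is asymptotic to the value known for a free particle. For any $\hbar$ and any coupling strength, the evolution becomes exactly entanglement breaking after a finite time. Tails that fall faster than every power do not guarantee positivity.
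\end{abstract}

Two questions meet in this note: when Wigner's function \cite{wi} is a probability distribution, and how far an environment can make a quantum system classical. Kiefer \cite{ki} described their interplay. He pointed out that, in the Gaussian approximation, the range of coherence and the width of the correlation between position and momentum are reciprocal. To read the second width as a statistical spread for a general state, one must know that the Wigner function is non-negative.

For a free particle obeying the Joos--Zeh equation \cite{jz}, Di\'osi and Kiefer \cite{dk} proved that this holds for {\em every} initial state after the time $3^{1/4}t_0$. Here $t_0=(m\hbar/D)^{1/2}$, and $D$ is the momentum diffusion constant. They also showed that the state becomes an exact mixture of Gaussians somewhat later. Related statements hold for quadratic Hamiltonians \cite{hz,bo}. All of them use the fact that the Wigner propagator is Gaussian.

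For anharmonic potentials the results known to me are of a different kind. Hern\'andez, Ranard and Riedel \cite{hrr}, Galkowski and Zworski \cite{gz}, and Smith \cite{sm} show that quantum and classical evolution stay close for long times, down to $D\gg\hbar^{4/3}$. These estimates have a non-zero error and require semiclassical initial states. Layton, Sagawa and Funo \cite{lsf} ask when position decoherence {\em preserves} positivity. In finite dimensions, primitive semigroups destroy all entanglement after a finite time \cite{hrf}. Closeness to a separable state cannot give such a conclusion for a particle, because separable states are nowhere dense in infinite dimensions \cite{ch}. Here I obtain exact statements for arbitrary initial states and anharmonic potentials.

Let $H=p^2/2m+V(x)$ on $L^2(\mathbb R^d)$, where $V$ is real and smooth and each derivative of order two or more is bounded. This includes optical lattices, double wells with harmonic confinement, and chaotic systems. The environment produces diffusion and collisions \cite{jz,gf,va}:
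\begin{equation}\label{master}
\dot\rho=-\frac{i}{\hbar}[H,\rho]-\frac{D}{2\hbar^2}\sum_{j}[x_j,[x_j,\rho]]
+\int\nu(dq)\left(e^{iq\cdot x/\hbar}\rho\,e^{-iq\cdot x/\hbar}-\rho\right).
\end{equation}
I assume $D>0$ and a finite collision rate $\Gamma=\nu(\mathbb R^d)$. With $\la q\ra=(1+|q|^2)^{1/2}$, I say that $\nu$ has a {\em power-law tail} if $\nu(dq)\ge\gamma_0\la q\ra^{-n}dq$ for some $\gamma_0>0$ and some $n>d$. Decoherence by heavy-tailed kicks was considered, for other purposes, in \cite{lu,va}.

Write $\rho(t)=\Phi_t(\rho)$. Let $t_W$ be the infimum of the times at which $\Phi_t(\rho)$ has a non-negative Wigner function for all $\rho$. Let $t_E$ be the infimum of the times at which $\Phi_t$ is entanglement breaking, that is, equivalent to a measurement followed by a state preparation \cite{hsw}. By the semigroup law, both properties persist once they hold. The results are the following.

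\begin{itemize}
\item {\em Theorem 1 (exact positivity and its sharp time).} Fix $m$, $V$, $n>d$, $0<a<1$ and $b\ge0$, and let $\hbar\to0$. The environment may depend on $\hbar$, provided $D$ and $\Gamma$ stay bounded and
\[ D\ge\hbar^{a},\qquad \nu(dq)\ge\hbar^{b}\la q\ra^{-n}dq . \]
Then
\[ t_W/t_0\longrightarrow3^{1/4}. \]
For each $\sigma>3^{1/4}$ and all sufficiently small $\hbar$, the Wigner function of every initial state is strictly positive everywhere for $t\ge\sigma t_0$. Moreover, $\limsup t_E/t_0\le2\cdot3^{1/4}$.

\item {\em Theorem 2 (exact loss of entanglement at any coupling).} If $\nu$ has a power-law tail, then $t_E<\infty$ for every $V$, every $\hbar>0$ and every $D>0$.

\item {\em Theorem 3 (the role of the tail).} Fix $m$, $D$ and a $\nu$ whose moments are all finite. Then there is a smooth periodic $V$ such that $t_W=\infty$ for every $\hbar>0$.
\end{itemize}

Theorem 1 covers every fixed environment with a power-law tail. It also allows $D$ and $\Gamma$ to vanish in the classical limit, so exact positivity is compatible with vanishing back reaction. The idea of the proof is that diffusion leaves a negative remainder smaller than every power of $\hbar$, while two collisions produce a positive background that dominates this remainder throughout phase space.

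\medskip
To begin, fix a time $\tau$ and choose units with $\hbar=m=\tau=1$. Suppose that in these units
\begin{equation}\label{hyp}
|\partial^\beta V|\le C_\beta\,\eps^{|\beta|-1}\quad(|\beta|\ge2),\qquad D=\sigma^2,\qquad \nu(dq)\ge\gamma\,\mu(q)\,dq ,
\end{equation}
where $0<\eps,\gamma\le1$ and $\mu$ is the probability density proportional to $\la q\ra^{-n}$. Constants $c,C>0$ may depend on $d$, $n$, the $C_\beta$, $\sigma$ and the order of an estimate. They never depend on $\eps$, $\gamma$, the point in phase space or the realisation of the noise. ``Small $\eps$'' means below a threshold that depends only on $d$, $n$ and the $C_\beta$.

The solution of (\ref{master}) is the average $\Phi_t(\rho)=\E\,U\rho U^\dagger$, where $U=U[F]$ is the propagator of $H-F(t)\cdot x$. The random force $F$ is white noise $\sigma\dot B$ plus Poisson kicks with intensity $\nu(dq)\,dt$. For each realisation, a boost and a translation remove $F$ and leave a time-dependent potential with bounded derivatives of order two and more. For such potentials the unitary propagator exists and preserves the Schwartz space \cite{fu}. I write $\Phi=\Phi_1$.

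Let $T_z$ be the Weyl translation by $z\in\mathbb R^{2d}$, let $|z\ra=T_z|0\ra$ be the coherent states, and let $\Pi_z$ be $2^d$ times the parity operator about $z$. Then \cite{ro}
\begin{equation}\label{wig}
W(z)=(2\pi)^{-d}\tr(\rho\,\Pi_z),\qquad \rho=\int W(z)\,\Pi_z\,dz .
\end{equation}
All states therefore have $W\ge0$ at time $1$ exactly when $\Phi^*(\Pi_z)\ge0$ for all $z$.

As in Hepp's method \cite{he}, I use frames that follow classical trajectories. Let $z(t)=(X(t),P(t))$ be a trajectory under the potential $V$ and a force $F$. Substitution in the Schr\"odinger equation gives, for any further force $f$,
\begin{equation}\label{frame}
U[F+f]\,T_{z(0)}=e^{i\theta}\,e^{i\int X\cdot f\,dt}\;T_{z(1)}\,\widetilde U[f].
\end{equation}
The phase $\theta$ does not depend on $f$, and $\widetilde U[f]$ is the propagator with force $f$ in the potential
\[ v(t,x)=V(X(t)+x)-V(X(t))-x\cdot\nabla V(X(t)). \]
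Call a time-dependent potential {\em centred} if it vanishes with its gradient at $x=0$ and obeys the derivative bounds in (\ref{hyp}). Then $v$ is centred. Formula (\ref{frame}) also holds when the original potential is centred, and it then produces another centred potential.

Errors will be measured by
\[ \|R\|_N=\sup_{z_1,z_2}\la z_1\ra^N\la z_2\ra^N|\la z_1|R|z_2\ra| \]
and compared with the operators $A_N=\int\la z\ra^{-N}|z\ra\la z|\,dz$. For Hermitian $R$ and $N>2d$,
\begin{equation}\label{dom}
\pm R\le C\,\|R\|_N\,A_N .
\end{equation}
Indeed, two resolutions of the identity give
$|\la\psi|R|\psi\ra|\le\|R\|_N\left(\int\la z\ra^{-N}|\la z|\psi\ra|\,dz\right)^2$,
and the Cauchy--Schwarz inequality gives (\ref{dom}).

\medskip
The first step is to average over forces $f_q=q_1h_1(t)+q_2h_2(t)$ with $q=(q_1,q_2)\in\mathbb R^{2d}$. Two choices are needed, one for white noise and one for kicks:
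\begin{align*}
\text{(W)}\quad&h_1=1,\quad h_2=\sqrt3\,(2t-1);\\
\text{(K)}\quad&h_j=\delta(t-s_j),\quad 0<s_1<\tfrac13,\quad \tfrac23<s_2<1 .
\end{align*}
Let $M$ be the $2\times2$ matrix with rows $(\int h_j\,dt,\int t\,h_j\,dt)$. Its determinant is $1/\sqrt{12}$ in case (W) and $s_2-s_1>1/3$ in case (K). The free trajectory with force $f_q$ that ends at the origin starts at
\[ y(q)=\Big(\sum_jq_j\!\int t\,h_j\,dt,\ -\sum_jq_j\!\int h_j\,dt\Big). \]

Let the components of $q$ be independent centred Gaussians of variance $\sigma^2$, and put $G=\E\,\Pi_{y(q)}$. The Wigner function of $G$ is the Gaussian density $g$ of $y(q)$. Its covariance matrix $\Sigma$ has the symplectic eigenvalue $\varkappa=\sigma^2\det M$. In suitable canonical coordinates, with number operator $\hat N$,
\begin{equation}\label{G}
G=(1-r)^d\,r^{\hat N},\qquad r=\frac{2\varkappa-1}{2\varkappa+1}.
\end{equation}
In case (W) one has $r>0$ exactly when $\sigma>3^{1/4}$. This is the threshold of \cite{dk}.

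\medskip\noindent
{\em Lemma 1.} Let $v$ be centred, let $U_q$ be its propagator with force $f_q$, and put $E=\E\,U_q^\dagger\Pi_0U_q$. For small $\eps$ and all $N$ and $K$, uniformly in $v$, $s_1$ and $s_2$:
\begin{itemize}
\item[(a)] $\|E\|_N\le C$;
\item[(b)] $\|E-G\|_N\le C\eps$;
\item[(c)] in case (W) with $\sigma>3^{1/4}$, there is an $E_+\ge0$ with $\|E-E_+\|_N\le C\eps^K$.
\end{itemize}

\noindent{\em Proof.} Put $\|\varphi\|_{(k)}=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta\varphi\|$. Since $|\nabla v|\le C|x|$ and the higher derivatives are bounded, the commutator of $p^2/2+v$ with $x^\alpha\partial^\beta$ is controlled by this norm. By Gronwall's inequality the force-free propagator is bounded in each $\|\cdot\|_{(k)}$. A trajectory that starts at the origin under the force $f_q$ has size $O(|q|)$, so (\ref{frame}) gives
\begin{equation}\label{mom}
\|U_q(t,s)\varphi\|_{(k)}\le C\la q\ra^k\|\varphi\|_{(k)} .
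\end{equation}
By Duhamel's formula, each derivative in $q$ inserts a factor $x$, integrated against $h_j$. Hence every $q$-derivative of $U_q|0\ra$ has Schwartz norms bounded by polynomials in $q$, uniformly over centred potentials.

Now follow the force-free trajectory starting at $z$. Call its position $X_z(t)$ and its end point $S(z)$, and put $\xi(z)=(\int h_1X_z\,dt,\int h_2X_z\,dt)$. By (\ref{frame}),
\[ U_q|z\ra=e^{i\theta(z)}e^{iq\cdot\xi(z)}\,T_{S(z)}\,\varphi_{q,z}, \]
where $\varphi_{q,z}$ obeys the bounds just stated, uniformly in $z$. Therefore
\[ |\la z_1|E|z_2\ra|=\Big|\E\,e^{iq\cdot(\xi(z_2)-\xi(z_1))}\la\varphi_{q,z_1}|T_{-S(z_1)-S(z_2)}\Pi_0|\varphi_{q,z_2}\ra\Big| . \]
The matrix element of a translation between Schwartz functions decays faster than every power of its length. The same holds here for all $q$-derivatives, up to polynomial factors in $q$. Integration by parts against the Gaussian density of $q$ then gives, for every $k$,
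\[ |\la z_1|E|z_2\ra|\le C\,\la S(z_1)+S(z_2)\ra^{-k}\la\xi(z_2)-\xi(z_1)\ra^{-k}. \]
For $v=0$ the maps $S$ and $\xi$ are linear with uniformly bounded inverses, the matrix of $\xi$ being $M$. For centred $v$ they differ from these linear maps by at most $C\eps|z|$, with $C$ independent of $\sigma$. For small $\eps$ it follows that
\[ |S(z_1)+S(z_2)|+|\xi(z_2)-\xi(z_1)|\ge c\,(|z_1|+|z_2|), \]
which proves (a).

For (b) and (c), fix $J\ge2$ and let $v_J$ be the Taylor polynomial of $v$ of degree $J$. Its coefficients are $O(\eps)$, and $|v-v_J|\le C\eps^J|x|^{J+1}$. Let $U^0_q(t)$ be the propagator for $v=0$. Let $Y=Y_0+\dots+Y_{J-1}$, with $Y_0=1$, be the truncated Dyson series for $v_J$ in the interaction picture of $U_q^0$. In that picture the position operator is linear in $x$, $p$ and $q$. Thus $Y-1$ is a polynomial in these variables, of bounded degree and with coefficients $O(\eps)$.

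The operator $U^0_qY$ solves the Schr\"odinger equation up to the residual $-(v-v_J)U_q^0Y-v_JU_q^0Y_{J-1}$. By unitarity there is a $k=k(J)$ with
\[ \|(U_q-U^0_qY)|z\ra\|\le C\eps^J\la z\ra^k\la q\ra^k . \]
Put $E_J=\E\,Y^\dagger\Pi_{y(q)}Y$, with $Y$ taken at time $1$. After increasing $k$,
\begin{equation}\label{weak}
|\la z_1|E-E_J|z_2\ra|\le C\eps^J\la z_1\ra^k\la z_2\ra^k .
\end{equation}

Since $q\mapsto y(q)$ is linear and invertible, $\E\,q^\beta\Pi_{y(q)}$ has as its Wigner function a polynomial times $g$. Multiplication by $x$ or $p$ from either side preserves this form. So $E_J-G$ has such a Wigner function, with bounded degree and coefficients $O(\eps)$, and $\|E_J-G\|_N\le C\eps$ for all $N$. Together with (a), this gives $\|E-E_J\|_{2N+k}\le C$. The geometric mean of this bound and (\ref{weak}) is
\begin{equation}\label{strong}
\|E-E_J\|_N\le C\eps^{J/2}.
\end{equation}
The choice $J=2$ proves (b).

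In (c) one has $0<r<1$. A polynomial times $g$ is a combination of derivatives of $g$, and these correspond to repeated commutators of $G$ with $x$ and $p$. For the ladder operators of (\ref{G}),
\[ aG^{1/2}=r^{1/2}G^{1/2}a,\qquad a^\dagger G^{1/2}=r^{-1/2}G^{1/2}a^\dagger . \]
Consequently $E_J=G^{1/2}(1+Q)G^{1/2}$, where $Q$ is a Hermitian polynomial in $x$ and $p$ of bounded degree with coefficients $O(\eps)$. Let $b_J(s)$ be the Taylor polynomial of $\sqrt{1+s}$ of degree $J$, and set
\[ E_+=G^{1/2}\,b_J(Q)^2\,G^{1/2}\ge0 . \]
The polynomial $1+s-b_J(s)^2$ is divisible by $s^{J+1}$. Hence $E_J-E_+$ is a polynomial with coefficients $O(\eps^{J+1})$ times $G$, and $\|E_J-E_+\|_N\le C\eps^{J+1}$. Now use (\ref{strong}) with $J=2K$. \hfill$\square$

\medskip
The second step shows that two heavy-tailed kicks produce a positive background. Let $\kappa$ be the convolution of $\mu$ with the centred Gaussian of variance $36$ in each component, and abbreviate $A=A_{2n}$.

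\medskip\noindent
{\em Lemma 2.} In case (K), let $q_1$ and $q_2$ be independent with density $\kappa$. For centred $v$ and small $\eps$,
\[ \E\,U_q^\dagger\Pi_0U_q\ge cA . \]

\noindent{\em Proof.} Write $q=q'+q''$, where $q'$ is the Gaussian part and $q''$ has density $\mu(q_1'')\mu(q_2'')$. The singular values of $M$ lie between $1/6$ and $2$, so the covariance of $y(q')$ obeys $1\le\Sigma\le144$. The corresponding $G$ is a mixture of coherent states with a Gaussian weight of covariance $\Sigma-\frac12$. In particular $G\ge c\int_{|z|\le1}|z\ra\la z|\,dz$.

Let $\zeta(q'')$ be the starting point of the trajectory with force $f_{q''}$ that ends at the origin. Use (\ref{frame}) along this trajectory, and apply Lemma 1(b) and (\ref{dom}) with $N=2n+2d+1$. The average over $q'$ then satisfies
\begin{equation}\label{local}
\E_{q'}U_q^\dagger\Pi_0U_q\ge\int\left(c\,\mathbf 1_{|z-\zeta|\le1}-C\eps\la z-\zeta\ra^{-N}\right)|z\ra\la z|\,dz .
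\end{equation}

The linearised equation of motion shows that the derivative of $\zeta(q'')$ differs from that of $y(q'')$ by $O(\eps)$. For small $\eps$, therefore, $\zeta$ is a bi-Lipschitz diffeomorphism with uniform constants, and $\zeta(0)=0$. The probability density $w$ of $\zeta(q'')$ inherits from $\mu\otimes\mu$ the bounds
\[ w(z)\ge c\la z\ra^{-2n},\qquad w(z')\le C\la z-z'\ra^{2n}\,w(z). \]
By the second bound, the average over $q''$ of the bracket in (\ref{local}) is at least $(c'-C'\eps)\,w(z)$. These constants belong to the fixed variance $36$, so they do not depend on $D$. The first bound completes the proof. \hfill$\square$

\medskip
The third step extracts two such kicks from the actual collisions. Let $\omega$ be the Poisson process of collisions in $(0,1)$, with law $\mathsf P$. By (\ref{hyp}) one can write it as the union of three independent Poisson processes, of which the first two have intensity $\gamma\mu(q)\,dq\,dt$ on $(0,\frac13)$ and on $(\frac23,1)$, respectively. For $j=1,2$, let $s_j$ be the time of the earliest collision of the $j$th process. If that process has no collision, choose $s_j$ uniformly in its interval. Now add independent kicks $q_j$ with density $\kappa$ at the times $s_j$, and call the resulting law $\mathsf P'$.

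\medskip\noindent
{\em Lemma 3.} $\eta\,\mathsf P'\le\mathsf P$, where $\eta=c\gamma^2$.

\medskip\noindent{\em Proof.} For $n>d$ one has $\mu*\mu\le C\mu$ and $\kappa\le C\mu$, hence $\kappa*\mu\le C\mu$. Consider one of the two intervals. If a collision is present, the operation replaces the density $\mu$ of its size by $\kappa*\mu$. This part of the new law is at most $C$ times the old law. If none is present, the operation produces a single collision with measure $3e^{-\gamma/3}\kappa(q)\,dq\,ds$. The old law gives single collisions the measure $\gamma e^{-\gamma/3}\mu(q)\,dq\,ds$. Altogether the new law is at most $4C/\gamma$ times the old one. The bounds for the two independent intervals multiply. \hfill$\square$

\medskip
Thus $\mathsf P=\phi\,\mathsf P+\eta\,\mathsf P'$ for a function $0\le\phi(\omega)\le1$. Accordingly $\Phi=\Psi+\Theta$, with the completely positive maps
\[ \Psi(\rho)=\E\,\phi(\omega)\,U\rho U^\dagger,\qquad \Theta(\rho)=\eta\,\E\,U'\rho\,U'^\dagger , \]
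where $U'$ includes the two added kicks.

The functions in (W) are orthonormal. The white noise therefore splits into $f_q+F^\perp$, with $f_q$ of type (W) and $q$ Gaussian of variance $\sigma^2$, independent of $F^\perp$. Given $z$, let $\zeta$ be the starting point of the trajectory with force $\omega+F^\perp$ that ends at $z$, and define
\[ \mathcal A_z=\E\,T_\zeta AT_\zeta^\dagger . \]
This operator has a strictly positive expectation value in every state. I claim that, for small $\eps$,
\begin{gather}
\Theta^*(\Pi_z)\ge c\gamma^2\mathcal A_z,\qquad \pm\Psi^*(\Pi_z)\le C\mathcal A_z,\label{key1}\\
\Psi^*(\Pi_z)\ge-C\eps^K\mathcal A_z\quad\text{for every $K$, if }\sigma>3^{1/4}.\label{key2}
\end{gather}

To see this, condition on $\omega$ and $F^\perp$. By (\ref{frame}), $\Psi^*(\Pi_z)=\E\,\phi(\omega)T_\zeta ET_\zeta^\dagger$ with $E$ as in Lemma 1. Parts (a) and (c) of that lemma, with (\ref{dom}) for $N=2n$, give the two bounds on $\Psi^*$.

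For $\Theta^*$, condition also on $s_1$, $s_2$ and the white-noise coordinates $q$. The trajectory with force $\omega+F^\perp+f_q$ that ends at $z$ starts at a point $\zeta'$ with $|\zeta'-\zeta|\le C|q|$. By Lemma 2, the average over the added kicks is at least
\[ c\,T_{\zeta'}AT_{\zeta'}^\dagger\ge c'\la q\ra^{-2n}\,T_\zeta AT_\zeta^\dagger . \]
Averaging over the remaining variables proves the claim.

Both $\Psi^*(\Pi_z)$ and $\Theta^*(\Pi_z)$ are averages of translates of operators $E$ from Lemma 1. By part (a) and (\ref{dom}), their trace norms are bounded uniformly in $z$.

\medskip\noindent
{\em Proof of the statements on positivity in Theorem 1.} Take $\tau=\sigma t_0$, so that $D=\sigma^2$ in the new units. The unit of length is $\lambda=(\hbar\tau/m)^{1/2}$, and $\partial^\beta V$ is multiplied by $\tau^2\lambda^{|\beta|-2}/m$. With $\eps=\hbar^{(1-a)/2}$ one has $\tau,\lambda\le C\eps$. The bounds on $V$ in (\ref{hyp}) thus hold with $C_\beta$ independent of $\hbar$.

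For small $\hbar$, one has $\tau\ge c\hbar^{1/2}$, and the unit of momentum $\hbar/\lambda$ lies between $c\hbar^{1/2}$ and $1$. The bound on $\nu$ in (\ref{hyp}) therefore holds with $\gamma=c\hbar^{b+(d+1)/2}$, which is at least $\eps^k$ for some fixed $k$.

Let $\sigma>3^{1/4}$. Then (\ref{key1}) and (\ref{key2}) with $K=2k+1$ give
\[ \Phi^*(\Pi_z)\ge\left(c\,\eps^{2k}-C\eps^{2k+1}\right)\mathcal A_z \]
for all $z$, and the coefficient is positive for small $\hbar$. By (\ref{wig}), every Wigner function is strictly positive at time $\tau$. The same holds at later times because $\Phi_t=\Phi_\tau\Phi_{t-\tau}$.

Now let $\sigma<3^{1/4}$. By (\ref{G}), $G$ has a Schwartz eigenvector $\varphi$ with a negative eigenvalue. Let $\zeta$ be the starting point of the force-free trajectory that ends at the origin, and start from the state $T_\zeta\varphi$. Collisions occur with probability at most $\Gamma\tau$. Without them, Duhamel's formula and $|v|\le C\eps|x|^2$ show that omitting the centred potential changes the evolved vector by at most $C\eps(1+\sup_{t\le1}|B|)^2$. Hence, at time $\tau$,
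\[ (2\pi)^dW(0)=\la\varphi|G|\varphi\ra+O(\eps+\Gamma\tau). \]
This is negative for small $\hbar$, so $t_W\ge\sigma t_0$. Letting $\sigma$ approach $3^{1/4}$ from both sides gives $t_W/t_0\to3^{1/4}$. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem 2 and of the bound on $t_E$.} Call a map {\em classical} if it has the form
\[ \rho\mapsto\int\tr(\rho F_\alpha)\,\rho_\alpha\,d\alpha , \]
with bounded $F_\alpha\ge0$, trace-class $\rho_\alpha\ge0$, and convergence in trace norm. This form is preserved by positive combinations and by composition, on either side, with bounded completely positive maps. For a trace-preserving map one may normalise the $\rho_\alpha$. The $F_\alpha$ then form a measurement, so the map is entanglement breaking.

Let $\mathcal N$ be a real combination of $\Theta$ and $\Psi$. Define $\mathcal N'(R)=\overline{\mathcal N^*(\overline R)}$, where the bar is complex conjugation in the position representation. This replaces each propagator by its transpose, which is the propagator for the force $F(1-t)$. That force has the same law as $F$, so $\Phi=\Phi'=\Theta'+\Psi'$.

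Suppose that $\mathcal N^*(\Pi_z)\ge0$ for all $z$. Since $\overline{\Pi}_{(x,p)}=\Pi_{(x,-p)}$, the operators $\mathcal N'(\Pi_z)$ are also positive, and they have uniformly bounded trace. A non-negative Wigner function of a trace-class operator is integrable. Applying (\ref{wig}) to $\mathcal N(\rho)$ therefore gives
\begin{equation}\label{mp}
\mathcal N'\mathcal N(\rho)=\int\frac{dz}{(2\pi)^d}\,\tr\!\big[\rho\,\mathcal N^*(\Pi_z)\big]\,\mathcal N'(\Pi_z),
\end{equation}
so $\mathcal N'\mathcal N$ is classical. In the setting of Theorem 1 one may take $\mathcal N=\Phi$. This yields $t_E\le2\sigma t_0$ for each $\sigma>3^{1/4}$ and small $\hbar$.

For Theorem 2, keep all physical parameters fixed and make $\tau$ small. The bounds on $V$ in (\ref{hyp}) hold with $\eps=\tau^{1/2}$ and $C_\beta$ independent of $\tau$. Fix $\tau$ so that $\eps$ is small. The resulting $\sigma$ and $\gamma$ may be tiny, but they are positive, and the threshold for $\eps$ does not depend on them.

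By (\ref{key1}) there is a $\delta\in(0,1]$, independent of $z$, such that (\ref{mp}) applies to $\Theta$ and to $\mathcal N_\pm=\Theta\pm\delta\Psi$. Put
\[ \mathcal M=\Theta'\Theta,\qquad \mathcal R=\Theta'\Psi+\Psi'\Theta+\Psi'\Psi . \]
Then $\Phi^2=\mathcal M+\mathcal R$, the map $\mathcal M$ is classical, and $\mathcal R$ is completely positive. Moreover,
\[ \mathcal M+\delta^2\mathcal R=\frac{1+\delta}2\,\mathcal N_+'\mathcal N_++\frac{1-\delta}2\,\mathcal N_-'\mathcal N_- \]
is classical. By convexity, so is $\mathcal M+\mathcal R/j$ for any integer $j\ge\delta^{-2}$. Finally,
\[ \Phi^{2j}=\sum_{i=0}^{j-1}\mathcal R^i\,(\mathcal M+\mathcal R/j)\,\mathcal R^{j-1-i}+\dots, \]
where each omitted product contains $\mathcal M$ at least twice. Every term is classical, and so $t_E\le2j\tau$. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem 3.} Return to the original units and fix a Schwartz wave function as the initial state. Take
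\[ V(x)=\sum_{j\ge1}v_j\cos(k_jx_1),\qquad v_j=k_j^{-j}, \]
with integers $k_j\ge k_{j-1}^2$ and $k_0=8$. This $V$ is smooth and periodic. The $k_j$ are chosen inductively as follows.

Let $V_{<j}$ be the sum of the first $j-1$ terms. The accumulated impulse of the noise has finite moments of every order, uniformly on bounded time intervals. The argument for (\ref{mom}) thus bounds every moment of $p$ in the potential $V_{<j}$, uniformly for $t\le j$ and $1/j\le\hbar\le j$. By Markov's inequality one can take $k_j$ so large that, in this range and in the potential $V_{<j}$,
\[ \mathrm{Prob}\big(|p_1|\ge\hbar k_j/8\big)\le v_j^2,\qquad \nu\big(|q|\ge k_j/(8j)\big)\le v_j^2 . \]

Now fix $\hbar$ and an interval $[t,t+1]$, and let $j\to\infty$. For each realisation of the noise, replacing $V_{<j}$ by $V$ changes the wave function by $O(v_j)$ in norm. So in the full potential the probability of $|p_1|\ge\hbar k_j/8$ is $O(v_j^2)$ throughout the interval.

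Suppose that $W\ge0$ on this interval. Then $W$ is a probability density with the quantum marginals. Let $\chi$ be smooth, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac38,\frac58]$, and put $u(x,p)=\sin(k_jx_1)\,\chi(p_1/\hbar k_j)$. The Wigner transform of (\ref{master}) reads $\frac{d}{dt}\int Wu=\int W\,\mathcal Ku$, where
\begin{align*}
\mathcal Ku={}&\frac pm\cdot\nabla_xu+\frac D2\Delta_pu+\int\nu(dq)\,[u(x,p+q)-u(x,p)]\\
&+\sum_i\frac{v_i}{\hbar}\sin(k_ix_1)\Big[u\big(x,p+\tfrac12\hbar k_ie_1\big)-u\big(x,p-\tfrac12\hbar k_ie_1\big)\Big].
\end{align*}

Consider first $|p_1|<\hbar k_j/8$. There $u$ and its derivatives vanish, as do the terms with $i<j$. The collisions and the terms with $i>j$ contribute $O(v_j^2)$, and the term $i=j$ equals $\hbar^{-1}v_j\sin^2(k_jx_1)$. On the rest of phase space, which has probability $O(v_j^2)$, one has $\mathcal Ku=O(k_j^2)$.

Integrate over the interval. The boundary terms $\int Wu$ are $O(v_j^2)$, and by the Riemann--Lebesgue lemma the mean of $\sin^2(k_jx_1)$ tends to $\frac12$. This gives
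\[ \frac{v_j}{\hbar}\Big(\frac12+o(1)\Big)=O(k_j^2v_j^2), \]
which is impossible because $k_j^2v_j\to0$. The Wigner function therefore takes negative values at arbitrarily late times. \hfill$\square$

\medskip
These results give the relation between coherence and correlation in \cite{ki} a form that needs no Gaussian approximation. For $t>t_W$ and any initial state, the ratio $\rho(x+s/2,x-s/2)/\rho(x,x)$ is, for almost every $x$ with $\rho(x,x)>0$, the characteristic function of a true conditional distribution of momentum. Let $\Delta p$ be the standard deviation of that distribution along $s$. The inequality $\cos\alpha\ge1-\alpha^2/2$ shows that the modulus of the ratio is at least $1-|s|^2\Delta p^2/2\hbar^2$. If it has fallen to $\frac12$ at the distance $\ell$, then
\[ \ell\,\Delta p\ge\hbar . \]

Diffusion cannot be omitted from Theorem 2. For $D=0$ the evolution is unitary with probability $e^{-\Gamma t}$. A maximally entangled state of Schmidt rank $k>e^{\Gamma t}$ then keeps an overlap larger than $1/k$ with a state of the same kind, and so remains entangled.

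Several questions remain open here. I have not determined the sharp value of $t_E$, nor whether $t_W$ is finite at fixed $\hbar$ for arbitrarily weak noise. Friction and potentials with unbounded second derivative are not covered. Kicks with Gaussian tails, as from an ideal thermal gas, fall under Theorem 3. Within the stated class of potentials, however, diffusion and an arbitrarily weak power-law tail suffice to carry the exact finite-time decoherence of the free particle over to anharmonic and chaotic motion.

\end{document}
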